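\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\Spec{\operatorname{Spec}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Waring's problem in uniformly perfect sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a set $A$ of integers $C$-perfect if, for every $a \in A$ and every $r \geq 1$, some element of $A$ lies at distance between $r$ and $Cr$ from $a$. We show that if $A \ni 0$ is a $C$-perfect set of non-negative integers with no common factor, then the $k$th powers of its elements form an asymptotic basis of order $C^{O(k)}$. No arithmetic structure is assumed, and the bound is best possible up to the constant in the exponent. For the integers with two prescribed coprime digits in base $b$ we obtain order $(kb)^{O(1)}(b+1)^k$.
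\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a positive integer, and for a set $A$ of non-negative integers put $A^k := \{x^k : x \in A\}$. When $A$ consists of all non-negative integers, Hilbert's solution of Waring's problem says that $A^k$ is an asymptotic basis: a bounded number of its elements suffice to represent each large integer as a sum. The least such number is the order of the basis.

The same conclusion is known when $A$ has positive density \cite{schnirelmann,salmensuu}, and when $A$ is the set of primes \cite{hua}, a suitable set of smooth numbers \cite{drappeau-shao} or a random set \cite{vu}. Green \cite{green} proved it for the set $\mathcal{S}$ consisting of $0$ and the integers written in base $b \geq 3$ with two given coprime digits, and bounded the order by $b^{160k^2}$. Before that, Biggs \cite{biggs} and Biggs and Brandes \cite{biggs-brandes} had studied such sets, and the latter paper gives criteria for general thin sets which take exponential sum estimates as hypotheses. For the explicit thin sets in this list, the required estimates come from arithmetic structure. In Green's work the structure is the independence of the digits.

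We show that a condition on distances alone is enough.

\begin{definition}
Let $C \geq 2$. A non-empty set $A \subset \Z$ is \emph{$C$-perfect} if for every $a \in A$ and every real $r \geq 1$ there is $a' \in A$ with $r \leq |a - a'| \leq Cr$. It is \emph{uniformly perfect} if it is $C$-perfect for some $C$.
\end{definition}

This is the discrete form of a standard notion in fractal geometry, where it is equivalent to having positive lower dimension; see \cite{rossi-shmerkin}. A uniformly perfect set may have as few as $N^{\eps}$ elements up to $N$.

\begin{theorem}\label{mainthm}
Let $k \geq 1$, and let $A$ be a $C$-perfect set of non-negative integers containing $0$.
\begin{enumerate}
\item Every positive integer is a sum of at most $(kC)^{O(1)}C^k$ elements of $A^k \cup \{1\}$.
\item If $\gcd A = 1$, then $A^k$ is an asymptotic basis of order at most $(kC)^{O(1)}C^{2k}$. If $\gcd(A \cap [0,C]) = 1$, the order is at most $(kC)^{O(1)}C^k$.
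\end{enumerate}
\end{theorem}

\emph{Remarks.} Green's set $\mathcal{S}$ is $(b+1)$-perfect, so $\mathcal{S}^k$ has order at most $(kb)^{O(1)}(b+1)^k$. With the digits $0$ and $1$ it is $b$-perfect and the order is at least $(b-1)^k$, so the bounds have the right shape. The hypothesis is needed all the way down to bounded scales: there are sets $A$ whose gaps grow as slowly as we please and for which $A^k$ is not a basis. These assertions are checked in Appendix \ref{app-examples}. We do not know whether $C^{2k}$ can always be replaced by $C^k$.

If one asks for Waring's theorem to hold with any point of the set as origin, then uniform perfectness is necessary as well as sufficient.

\begin{corollary}\label{cor-iff}
Let $k \geq 1$. A non-empty set $A \subset \Z$ is uniformly perfect if and only if there is an $s$ such that, for each $a \in A$, every positive integer is a sum of at most $s$ elements of $\{|x - a|^k : x \in A\} \cup \{1\}$.
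\end{corollary}

In particular, this property for $k = 1$ implies it for all $k$.

Theorem \ref{mainthm} is deduced from a finitary result which treats the first $k$ powers simultaneously, needs only polynomially many summands, and passes to dense subsets.

\begin{definition}
Let $L \geq 3$ be an integer. An \emph{$L$-tree of height $0$} is a set consisting of one integer. An \emph{$L$-tree of height $n \geq 1$} is a set $T = T_0 \cup T_1$ of diameter at most $L^n$, where $T_0$ and $T_1$ are $L$-trees of height $n-1$ with $\min T_1 - \max T_0 \geq L^{n-1}$.
\end{definition}

The two halves of a tree need not resemble one another. Write $\gamma(x) := (x, x^2, \dots, x^k)$, and write $sX$ for the $s$-fold sumset of $X$.

\begin{theorem}\label{moment-thm}
Given $k \geq 1$ and $L \geq 3$, there are positive integers $s, p \leq (kL)^{O(1)}$ with the following property. Let $T$ be an $L$-tree of height $n$, put $N := L^n$, and let $E \subset T$ have size $\eta |T| > 0$. Then
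\[ |s\gamma(E)| \geq \exp\big(-p\log^2(2/\eta)\big) N^{k(k+1)/2}.\]
\end{theorem}

The power of $N$ is the largest possible, and one cannot take $s$ smaller than $\max(k(k+1)/2, L-1)$. The first consequence below includes all sets of positive lower density, and all sets containing a positive proportion of the elements of $\mathcal{S}$ of each large length.

\begin{corollary}\label{cor-dense}
Let $A$ be a set of non-negative integers. Suppose there are $L$ and $\eta > 0$ such that, for all large $n$, the set $A$ contains a proportion at least $\eta$ of some $L$-tree of height $n$ in $[0, L^n/\eta]$. Then $sA^k$ has positive lower density for some $s \leq (kL)^{O(1)}$. If also $\gcd A = 1$, then $A^k$ is an asymptotic basis.
\end{corollary}

For two natural generalisations of the sets $\mathcal{S}$ we obtain a complete answer. The case $k = 1$ of the second part is due to Bell, Hare and Shallit \cite{bhs}.

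\begin{corollary}\label{cor-classes}
Let $k \geq 1$.
\begin{enumerate}
\item Let $A$ be the set of finite subset sums of an infinite sequence $d_1 \leq d_2 \leq \cdots$ of positive integers. Then $A^k$ is an asymptotic basis if and only if $\gcd A = 1$ and $d_{j+1}/(d_1 + \dots + d_j)$ is bounded.
\item Let $A$ be an automatic set in some base. Then $A^k$ is an asymptotic basis if and only if $\gcd A = 1$ and $|A \cap [0,N]|$ is not $O(\log^d N)$ for any $d$.
\end{enumerate}
\end{corollary}

\emph{Notation.} We put $e(x) := e^{2\pi i x}$ and $\Vert x \Vert := \min_{m \in \Z}|x - m|$. The symbol $\E$ denotes an average or an expectation. On $\R^k$ we use the sup norm, written $|\cdot|$. Implied constants are absolute unless we say otherwise, and ``covered by $M$ sets'' means covered by at most $M$.

A tree always means an $L$-tree. A tree of height $n$ is the disjoint union of $2^{n-m}$ trees of height $m$, its \emph{branches} of height $m$, and any two of these are at distance at least $L^m$. The least element of a tree $U$ is $a_U$. The letter $T$ is reserved for a tree of height $n$, and $N := L^n$.

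\section{An overview of the proof}\label{overview-sec}

We follow the general plan of \cite{green}: an exponential sum estimate with no factor $N^{\eps}$ gives a sumset of positive density, and additive combinatorics then gives a basis. However, the estimate must take a different form. An inequality of Weyl type, saying that the sum is large only near rationals of small denominator, is false here. Indeed for any irrational $\alpha$ the set $\{x : \Vert \alpha x^k \Vert \leq \frac{1}{10}\}$ has bounded gaps, and so is uniformly perfect. We therefore count the large values without locating them. Put
\[ \mathfrak{B} := \{\alpha \in (\R/\Z)^k : \Vert \alpha_j \Vert \leq N^{1-j} \text{ for } 1 \leq j \leq k\}.\]

\begin{proposition}\label{large-values}
There is a positive integer $p \leq (kL)^{O(1)}$ with the following property. Suppose that $a_T = 0$, that $w : T \to \C$ satisfies $|w| \leq 1$, and that $0 < \delta \leq 1$. Then the set of $\alpha \in (\R/\Z)^k$ with
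\[ \big|\E_{x \in T} w(x) e(\alpha_1 x + \dots + \alpha_k x^k)\big| \geq \delta\]
is covered by $(2/\delta)^p$ translates of $\mathfrak{B}$.
\end{proposition}

The box $\mathfrak{B}$ is $N$ times as wide as the usual major arcs, and the proposition is false for boxes of the usual width. For example, when $k = 1$ and $T$ is defined by digits in a large base $L$, all the frequencies $L^{-j}$ give large values. To deal with the frequencies inside one translate of $\mathfrak{B}$, we show that the sumset is large at the resolution dual to $\mathfrak{B}$. Put
\[ \Psi(x) := (x, x^2/N, \dots, x^k/N^{k-1}).\]

\begin{proposition}\label{coarse}
There are positive integers $t, p \leq (kL)^{O(1)}$ such that, if $a_T = 0$ and $E \subset T$ has size $\eta|T| > 0$, then $t\Psi(E)$ contains a $1$-separated set of size at least $\exp(-p\log^2(2/\eta))N^k$.
\end{proposition}

Section \ref{reduction-sec} deduces the theorems from these two propositions. The first proposition is proved in three steps, and the second by a separate argument.\vspace*{8pt}

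\emph{Linear phases.} In Section \ref{linear-sec} we show that a bounded function on a tree correlates with at most $N^{\eps}$ essentially different linear phases. This is a quantitative form of the known flattening of uniformly perfect measures under convolution \cite{rossi-shmerkin}. There are also flattening theorems for fractal measures on curves \cite{algom-khalil,algom-orponen}. After rescaling, those concern frequencies inside $\mathfrak{B}$, whereas we need the whole torus.\vspace*{8pt}

\emph{Gluing.} In Section \ref{gluing-sec} we obtain the same bound for polynomial phases. No differencing is available. Instead we observe that if many polynomials are biased on $T$, while each branch allows only a few biased polynomials, then two of them nearly agree on many branches. This is the second moment argument behind the Johnson bound in coding theory. The passage from scale $N$ to scale $N^{1 - c/k}$ is that of Vinogradov's mean value theorem. Iterating directly on the set of large values, with a bound for each fibre, was suggested by the work of Chow and Dietmann \cite{chow-dietmann}.\vspace*{8pt}

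\emph{From local to global.} In Section \ref{rigidity-sec} we remove the $N^{\eps}$. We apply the previous step only to branches whose length $R$ is a power of $2/\delta$, so that the loss $R^{\eps}$ is independent of $N$. The key point is a rigidity lemma: a polynomial whose Taylor coefficients are close to integers on a substantial proportion of these short branches must lie in $\mathfrak{B}$.\vspace*{8pt}

\emph{Coupling.} For $E = T$, Proposition \ref{coarse} is a discrete relative of the theorems saying that sums of thick Cantor sets have interior \cite{astels,chm,feng-wu}. For general $E$, we construct in Section \ref{coupling-sec} dependent random points of $E$ for which a linear image of the sum of the $\Psi(x)$ has uniformly random digits in all but a few places.

\section{Reduction to two estimates on trees}\label{reduction-sec}

Throughout this section we assume Propositions \ref{large-values} and \ref{coarse}.

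\begin{proof}[Proof of Theorem \ref{moment-thm}]
Translating $E$ changes $s\gamma(E)$ by an invertible affine map, so we may suppose that $a_T = 0$. Let $Y \subset t\gamma(E)$ correspond to the separated set in Proposition \ref{coarse}. Let $\nu$ and $\mu$ be the uniform probability measures on $Y$ and $\gamma(E)$. We claim that
\begin{equation}\label{box-l2} \int_{\alpha + \mathfrak{B}} |\widehat{\nu}|^2 \leq 8^k N^{-k(k-1)/2}|Y|^{-1} \qquad \text{for all } \alpha.\end{equation}
After rescaling, the integral is at most $N^{-k(k-1)/2}\int_{[-1,1]^k} |\sum_y c_y e(\beta \cdot y)|^2 d\beta$, where $y$ runs over $|Y|$ points which are $1$-separated and $|c_y| = 1/|Y|$. In each coordinate, majorise $1_{[-1,1]}$ by $4(\sin(\pi \beta/2)/(\pi \beta/2))^2$. This function has integral $8$ and Fourier transform supported in $[-\frac12,\frac12]$. Hence only the diagonal terms survive, and \eqref{box-l2} follows.

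Let $p$ be as in Proposition \ref{large-values}. The function $S := \eta\widehat{\mu}$ is the exponential sum of that proposition with $w = 1_E$. Splitting into the regions $2^{-i-1} < |S| \leq 2^{-i}$ gives
\[ \int |\widehat{\nu}|^2|\widehat{\mu}|^{2p} \leq \eta^{-2p}\sum_{i \geq 0} 2^{-2pi}\, 2^{p(i+2)} \frac{8^k}{N^{k(k-1)/2}|Y|} \leq \frac{2(2/\eta)^{2p}8^k}{N^{k(k-1)/2}|Y|}.\]
The left side is $\Vert \nu * \mu^{*p}\Vert_2^2$, and $\nu * \mu^{*p}$ is a probability measure on $(t+p)\gamma(E)$. By Cauchy--Schwarz the left side is at least $|(t+p)\gamma(E)|^{-1}$. The theorem follows, with $s = t + p$, from the lower bound for $|Y|$.
\end{proof}

\begin{lemma}\label{extract}
If $A$ is $C$-perfect and $L \geq 3C + 2$, then each $a \in A$ lies in an $L$-tree $T \subset A$ of any given height $n$.
\end{lemma}
\begin{proof}
Use induction on $n$. Choose $a' \in A$ with $3L^{n-1} \leq |a - a'| \leq 3CL^{n-1}$, and take trees of height $n-1$ containing $a$ and $a'$. The gap between them is at least $L^{n-1}$, and their union has diameter at most $(3C+2)L^{n-1}$.
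\end{proof}

The density supplied by Theorem \ref{moment-thm} may be exponentially small in $kL$. We therefore finish with a standard almost-invariance argument, whose cost is polynomial in the logarithm of the density.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $A' := A \cup \{1\}$ and $L := \lceil 3C \rceil + 2$. Since $0 \in A$,
\begin{equation}\label{no-gaps} A' \cap [y/C, y] \neq \emptyset \qquad \text{for all real } y \geq 1.\end{equation}
Fix a positive $a \in A'$, put $Q := a^k$, and let
\[ \Gamma := \{hx^k : x \in A', \ h \in \Z, \ 0 \leq h \leq C^k\} \cap [0,Q].\]
We first show that $P\Gamma$ meets every residue class modulo $Q$, for some $P \leq (kC)^{O(1)}$ independent of $a$.

Choose $n$ with $N \leq a < LN$, and a tree $T \subset A$ of height $n$ containing $0$. Then $T^k \subset \Gamma$. Let $s$ be as in Theorem \ref{moment-thm} and let $X$ be the image of $sT^k$ in $\Z/Q\Z$. Each element of $X$ arises from at most $(s+1)^kN^{k(k-1)/2}$ elements of $s\gamma(T)$. Therefore $|X| \geq e^{-q}Q$ for a positive integer $q \leq (kC)^{O(1)}$ depending only on $k$ and $C$.

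Working in $\Z/Q\Z$, there is $j \leq 4q$ with $|X + (j+1)\Gamma| \leq \frac43|X + j\Gamma|$. Put $Z := X + (j+1)\Gamma$. If $g \in \Gamma$ then both $Z$ and $Z - g$ contain $X + j\Gamma$, so their symmetric difference has size at most $|Z|/2$. Thus
\begin{equation}\label{almost-inv} |1 - e(\alpha g)|\,|\widehat{1_Z}(\alpha)| \leq |Z|/2 \qquad \text{for } \alpha \in Q^{-1}\Z,\end{equation}
where $\widehat{1_Z}(\alpha) = \sum_{z \in Z} e(\alpha z)$. Suppose that $1/Q \leq |\alpha| \leq 1/2$. Put $y := (2|\alpha|)^{-1/k}$ and take $x \in A' \cap [y/C,y]$. Then $g := \lfloor (y/x)^k\rfloor x^k$ lies in $\Gamma$ and $\frac14 \leq |\alpha|g \leq \frac12$. By \eqref{almost-inv}, $|\widehat{1_Z}(\alpha)| \leq |Z|/2$. By Fourier inversion and Parseval, every residue class has at least
\[ |Z|^{2q+2}/Q - (|Z|/2)^{2q}|Z| > 0\]
representations as a sum of $2q+2$ elements of $Z$. We may therefore take $P := (2q+2)(s + 4q + 1)$.

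Now let $m \geq P$; smaller $m$ are sums of ones. By \eqref{no-gaps} we can choose $a$ so that $PQ \leq m \leq PC^kQ$. Some element of $P\Gamma \subset [0,m]$ is congruent to $m$ modulo $Q$, and the difference is a sum of at most $PC^k$ copies of $a^k$. This proves (1), with $G := 2PC^k$ summands.

For (2), let $d \leq C$ be the least positive element of $A$. Multiplying a representation from (1) by $d^k$, we see that each positive multiple of $d^k$ is a sum of at most $d^kG$ elements of $A^k$. If $\gcd A = 1$ then $A^k$ generates $\Z/d^k\Z$, so each residue class contains a sum of fewer than $d^k$ of its elements. This gives the first bound.

Finally suppose that $\gcd(A \cap [0,C]) = 1$, and now let $d := \max(A \cap [0,C])$. Given $m > d^{2k}$, use (1) to write $m - d^{2k} = u + h$, where $0 \leq h \leq G$ and $u$ is a sum of at most $G - h$ elements of $A^k$. There is a sum $v < d^{2k}$ of fewer than $d^k$ elements of $(A \cap [0,C])^k$ with $v \equiv h \pmod{d^k}$. Then $m - u - v$ is a sum of at most $d^k + h$ copies of $d^k$. In all we have used at most $G + 2C^k$ summands.
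\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
Suppose that $A$ is $C$-perfect and $a \in A$. By Theorem \ref{mainthm} it suffices to show that $\{|x - a| : x \in A\}$ is $C(C+1)$-perfect. Let $y = |x - a|$ and $r \geq 1$. If $Cr \leq y$, take $x' \in A$ with $r \leq |x - x'| \leq Cr$, which lies on the same side of $a$ as $x$. Otherwise take $x' \in A$ with $y + r \leq |x' - a| \leq C(y+r)$. In both cases $|x' - a|$ differs from $y$ by between $r$ and $C(C+1)r$.

Conversely, given $a \in A$ and $r \geq 1$, represent $\lfloor sr^k\rfloor + 1$. The largest summand exceeds $r^k \geq 1$ and is at most $2sr^k$. Hence $A$ is $2s$-perfect.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dense}]
Apply Theorem \ref{moment-thm} to $A \cap T$ and project to the last coordinate. This gives $\gg N^k$ elements of $sA^k$ in $[0, s(N/\eta)^k]$, with a constant depending on $k$, $L$ and $\eta$. So $sA^k$ has positive lower density. A set of non-negative integers which contains $0$, has positive lower density and has greatest common divisor $1$ is an asymptotic basis \cite[Chapter 11]{nathanson}. Apply this to $s(A^k \cup \{0\})$.
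\end{proof}

Corollary \ref{cor-classes} is deduced in Appendix \ref{app-examples}.

\section{Linear phases}\label{linear-sec}

In this section and the next, $0 < \eps \leq \frac12$ and $0 < \delta \leq 1$. We say that a statement holds \emph{for large $N$} if it holds whenever $N \geq (2/\delta)^p$, for some $p \leq (kL/\eps)^{O(1)}$ depending only on $k$, $L$ and $\eps$.

\begin{lemma}\label{linear}
Let $w : T \to \C$ satisfy $|w| \leq 1$. For large $N$, the set of $\xi \in \R/\Z$ with $|\E_{x \in T}w(x)e(\xi x)| \geq \delta$ is covered by $N^{\eps}$ arcs of radius $1/N$.
\end{lemma}
\begin{proof}
Let $U$ be a tree of height $m \geq 1$. We first note that
\begin{equation}\label{gap} |\E_{x \in U}e(\xi x)| \leq 1 - L^{-4} \qquad \text{if } L^{-m-1} \leq 2|\xi| \leq L^{-1}.\end{equation}
Indeed, choose $1 \leq j \leq m$ with $L^{-j-1} \leq 2|\xi| \leq L^{-j}$. In each branch of height $j$, pair the points of one half with those of the other. Each pair $x, x'$ has $\frac12L^{-2} \leq |\xi(x - x')| \leq \frac12$, and $\cos \pi u \leq 1 - 4u^2$ for $0 \leq u \leq \frac12$.

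Let $h$ be a positive integer and put $t := hL^5$. Let $\rho(m)$ be the supremum of $\P(x_1 + \dots + x_t = y)$ over all $y$ and all independent $x_1, \dots, x_t$, each uniform on some tree of height $m$. Suppose that $m \geq h$ and put $W := tL^{m-h} \geq 2L$. By Esseen's concentration inequality \cite[Chapter 7]{tao-vu} and \eqref{gap},
\begin{align*} \P\Big(\Big|\sum_i x_i - y\Big| \leq W\Big) &\ll W\int_{-1/W}^{1/W}\prod_i|\E e(\xi x_i)|\,d\xi \\ &\ll WL^{-m} + (1 - L^{-4})^t \ll hL^{5-h}.\end{align*}
Fix $h = O(\eps^{-2})$ so that this probability is at most $L^{-(1 - \eps/2)h}$. Now condition on the branches of height $m - h$ containing the $x_i$. If the sum $y$ can be attained from these branches, then every sum attained from them is within $W$ of $y$. Hence $\rho(m) \leq L^{-(1-\eps/2)h}\rho(m-h)$, and so $\rho(n) \leq L^hN^{-1+\eps/2}$.

Put $F(\xi) := \E_{x \in T}w(x)e(\xi x)$. The frequencies of $F^t$ lie among $tN + 1$ consecutive integers, and the squares of the moduli of its coefficients sum to at most $\rho(n)$. Suppose that $\xi_1, \dots, \xi_M$ are $1/N$-separated points at which $|F| \geq \delta$. The large sieve inequality \cite{montgomery} gives
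\[ M\delta^{2t} \leq (tN + 1 + N)\rho(n) \leq 3tL^hN^{\eps/2}.\]
Thus $M \leq N^{\eps}$ for large $N$. A maximal separated set gives the covering.
\end{proof}

\section{Gluing}\label{gluing-sec}

Let $\mathcal{P}$ be the group of polynomials $f(x) = \alpha_1x + \dots + \alpha_kx^k$ with coefficients in $\R/\Z$. For $a \in \Z$, let $f^{[j]}(a) \in \R/\Z$ be the coefficient of $y^j$ in $f(a+y)$. For a real polynomial $P$ of degree at most $k$, put likewise $P^{[j]} := P^{(j)}/j!$. If $U$ is a tree of height $m$ and $R := L^m$, define
\[ \Vert f \Vert_U := \max_{1 \leq j \leq k}R^j\Vert f^{[j]}(a_U)\Vert, \qquad |P|_U := \max_{0 \leq j \leq k}R^j|P^{[j]}(a_U)|.\]
Taylor expansion and the inequality $\sum_{i \leq k}\binom{i}{j} \leq 2^k$ give
\begin{equation}\label{shift-real} |P^{[j]}(x)| \leq 2^kR^{-j}|P|_U \qquad \text{for } a_U \leq x \leq a_U + R.\end{equation}
In the same way, for integers $a, a'$ with $|a - a'| \leq R$,
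\begin{equation}\label{shift-torus} \max_{1 \leq j \leq k}R^j\Vert f^{[j]}(a')\Vert \leq 2^k\max_{1 \leq j \leq k}R^j\Vert f^{[j]}(a)\Vert.\end{equation}
A \emph{$U$-ball} is a closed ball for $\Vert \cdot \Vert_U$. The $f^{[j]}(a_U)$ are coordinates on the torus $\mathcal{P}$. Consequently $\mathcal{P}$ is covered by $R^{k^2}$ unit $U$-balls, and a $U$-ball of radius $H \geq 1$ is covered by $(2H)^k$ of them.

Fix $w : T \to \C$ with $|w| \leq 1$. For a branch $U$ of $T$, put
\[ \Spec_{\delta}(U) := \{f \in \mathcal{P} : |\E_{x \in U}w(x)e(f(x))| \geq \delta\}.\]
The goal of this section is the following bound.

\begin{proposition}\label{eps-loss}
For large $N$, the set $\Spec_{\delta}(T)$ is covered by $N^{\eps}$ unit $T$-balls.
\end{proposition}

The next lemma will be used three times.

\begin{lemma}\label{glue}
Let $\mathcal{F} \subset \Spec_{\delta}(T)$, $m \leq n$ and $\ell \geq 1$. For each branch $U$ of height $m$, suppose that $\mathcal{F} \cap \Spec_{\delta/2}(U)$ is partitioned into at most $\ell$ classes. Put $\theta := \delta^2/(8\ell)$, and call $f, f^* \in \mathcal{F}$ \emph{linked} if they lie in a common class for a proportion at least $\theta$ of the $U$. Then there is $\mathcal{F}^* \subset \mathcal{F}$ of size at most $1/\theta$ such that each $f \in \mathcal{F}$ is linked to some $f^* \in \mathcal{F}^*$.
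\end{lemma}
\begin{proof}
Each $f \in \mathcal{F}$ lies in $\Spec_{\delta/2}(U)$ for a proportion at least $\delta/2$ of the $U$. In particular $f$ is linked to itself. Take $M$ elements of $\mathcal{F}$, no two of which are linked, and let $M_U$ of them lie in $\Spec_{\delta/2}(U)$. At least $M_U^2/\ell$ ordered pairs of them share a class at $U$. Averaging over $U$,
\[ M + \theta M^2 \geq \E_UM_U^2/\ell \geq (\delta M/2)^2/\ell = 2\theta M^2.\]
So $M \leq 1/\theta$, and we may take $\mathcal{F}^*$ to be a maximal family of this kind.
\end{proof}

Put $\kappa := 2k^2L$. This is the exponent in Lemma \ref{remez}, which says that a real polynomial that is small on a fair proportion of a tree is small throughout.

\begin{lemma}\label{halving}
For large $N$ and all $1 \leq H \leq N^{1/2}$, the part of $\Spec_{\delta}(T)$ in any $T$-ball of radius $H$ is covered by $N^{\eps}$ $T$-balls of radius $N^{\eps}H^{1/2}$.
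\end{lemma}
\begin{proof}
We may suppose that $H \geq N^{2\eps}$, as otherwise one ball suffices. Put $\sigma := \eps/(10\kappa)$. Since $N$ is large we may assume that $N^{\sigma}$ exceeds $L$, $16/\delta^2$ and $8\pi k2^k/\delta$. Let $R = L^m$ be the largest power of $L$ not exceeding $N^{1-\sigma}H^{-1/2}$. Then
\[ H^{1/2} \leq N/R \leq N^{2\sigma}H^{1/2}, \qquad R \geq N^{1/2}.\]

Let $\mathcal{F}$ be the set to be covered and $f_0$ the centre of the ball. Up to a constant term, each $f \in \mathcal{F}$ is $f_0 + g$ for a real polynomial $g$ with $g(a_T) = 0$ and $|g|_T \leq H$. On a branch $U$ of height $m$, \eqref{shift-real} gives
\[ |g(x) - g(a_U) - g'(a_U)(x - a_U)| \leq k2^kH(R/N)^2 \leq \delta/(8\pi).\]
So if $f \in \Spec_{\delta/2}(U)$ then
\[ |\E_{x \in U}w(x)e(f_0(x))e(g'(a_U)x)| \geq \delta/4.\]
Apply Lemma \ref{linear} to $U$, with the weight $we(f_0)$ and the parameters $\sigma$ and $\delta/4$. It confines $g'(a_U)$ modulo $1$ to $N^{\sigma}$ arcs of radius $1/R$, which do not depend on $g$. Use these arcs to form the classes in Lemma \ref{glue}, with $\ell = N^{\sigma}$ and hence $\theta \geq 2N^{-2\sigma}$. The resulting set $\mathcal{F}^*$ has size at most $N^{\eps}$.

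Suppose that $f_0 + g$ and $f_0 + g^*$ are linked, and put $P := (g - g^*)'$. Then $\Vert P(a_U)\Vert \leq 2/R$ for a proportion at least $\theta$ of the $U$. By \eqref{shift-real} we have $|P(a_U)| \leq 2^{k+1}H/N < \frac12$, so in fact $|P(a_U)| \leq 2/R$ for these $U$. Since $(2/\theta)^{\kappa} \leq N^{\eps/5} \leq N/R$, Lemma \ref{remez} gives $|P|_T \leq 2N^{\eps/5}/R$. Therefore
\[ |g - g^*|_T \leq N|P|_T \leq 2N^{\eps/5 + 2\sigma}H^{1/2} \leq N^{\eps}H^{1/2}. \qedhere\]
\end{proof}

\begin{lemma}\label{fibre}
For large $N$, the part of $\Spec_{\delta}(T)$ in any $T$-ball of radius $N^{1/2}$ is covered by $N^{\eps}$ unit $T$-balls.
\end{lemma}
\begin{proof}
Put $\eps_1 := \eps^2/(10k)^2$ and $i := \lceil \log_2(1/\eps_1)\rceil$, so that $i\eps_1 \leq \eps/5$. Apply Lemma \ref{halving} $i$ times, with $\eps_1$ in place of $\eps$. Each application replaces a radius $N^u$ by $N^{\eps_1 + u/2}$, so we end with $N^{i\eps_1}$ balls of radius at most $N^{3\eps_1}$. These are covered by $N^{i\eps_1}(2N^{3\eps_1})^k \leq N^{\eps}$ unit balls.
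\end{proof}

\begin{proof}[Proof of Proposition \ref{eps-loss}]
Let $M(n,\delta)$ be the largest number of unit balls required, over all trees of height $n$ and all $w$. Put $m := \lceil (1 - \frac{1}{3k})n\rceil$. Apply Lemma \ref{glue} to $\Spec_{\delta}(T)$ with $\ell = M(m,\delta/2)$, taking each class at $U$ to lie in a unit $U$-ball. If $f$ and $f^*$ are linked then $\Vert f - f^*\Vert_U \leq 2$ for at least one $U$. By \eqref{shift-torus}, applied at scale $N$,
\[ \Vert f - f^*\Vert_T \leq 2^{k+1}L^{k(n-m)} \leq 2^{k+1}N^{1/3} \leq N^{1/2}.\]
Put $J := \lceil 6k\log(2k^2/\eps)\rceil$ and $\eps_1 := \eps/(4J)$. By Lemma \ref{fibre} there is $p_1 \leq (kL/\eps)^{O(1)}$ such that
\begin{equation}\label{recursion} M(n,\delta) \leq 8\delta^{-2}N^{\eps_1}M(m,\delta/2) \leq N^{2\eps_1}M(m,\delta/2)\end{equation}
whenever $N \geq (2/\delta)^{p_1}$. We may suppose that this condition also forces $n \geq 6k$, and hence $m \leq (1 - \frac{1}{6k})n$.

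Iterate \eqref{recursion} until the height is at most $\eps n/(2k^2)$. This takes at most $J$ steps. All of them are valid if $N^{\eps/(2k^2)} \geq (2^{J+1}/\delta)^{p_1}$, which holds for large $N$. At the final height the whole of $\mathcal{P}$ is covered by $N^{\eps/2}$ unit balls. Thus $M(n,\delta) \leq N^{2J\eps_1 + \eps/2} = N^{\eps}$.
\end{proof}

\section{From local to global}\label{rigidity-sec}

We now prove Proposition \ref{large-values}. What matters in the following lemma is that the accuracy required in the hypothesis does not depend on $N$.

\begin{lemma}\label{rigidity}
Let $0 < \theta \leq 1$, put $\Lambda := (4/\theta)^{\kappa}$, and suppose that $N \geq \Lambda$. Let $g \in \mathcal{P}$. Suppose that a proportion at least $\theta$ of the points $x \in T$ satisfy
\begin{equation}\label{good-point} \Vert g^{[j]}(x)\Vert \leq \Lambda^{-4} \qquad \text{for } 1 \leq j \leq k.\end{equation}
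Then $\Vert g \Vert_T \leq N$.
\end{lemma}
\begin{proof}
Note that $\Lambda \geq (k+1)2^{2k+1}L$. Lift $g$ to a real polynomial with $|g^{[j]}(a_T)| \leq \frac12$ for $1 \leq j \leq k$. We prove by downward induction on $j$ that
\[ |g^{[j]}|_T \leq \Lambda^{-3} \qquad \text{for } 1 \leq j \leq k+1.\]
The case $j = k+1$ is trivial, and the case $j = 1$ implies the lemma.

Assume the bound for $j+1$. Put $P := g^{[j]}$ and $D := |P'|_T$. Since $P' = (j+1)g^{[j+1]}$, we have $D \leq (k+1)\Lambda^{-3}$. Let $m \in \{0, \dots, n\}$ be maximal such that $W := L^m$ satisfies $2^kDW \leq \frac12$. If $m < n$ then $D > 0$ and
\begin{equation}\label{w-lower} W > (2^{k+1}LD)^{-1} \geq \Lambda.\end{equation}
So $W \geq \Lambda$ whether or not $m = n$.

By \eqref{shift-real}, $P$ varies by at most $\frac12$ on each branch $V$ of height $m$. It therefore comes within $\Lambda^{-4}$ of at most one integer $c_V$ on $V$. Call $V$ \emph{rich} if a proportion at least $\theta/2$ of its points satisfy \eqref{good-point}. A proportion at least $\theta/2$ of the branches are rich. Lemma \ref{remez}, applied to a rich $V$ and its branches of height $0$, gives
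\begin{equation}\label{rich} |P - c_V|_V \leq \Lambda^{-3}.\end{equation}

Suppose that $m < n$. By \eqref{shift-real}, \eqref{w-lower} and \eqref{rich}, every point $x$ of every rich branch has
\[ |P'(x)| \leq 2^k\Lambda^{-3}/W \leq 2^{2k+1}L\Lambda^{-3}D \leq \Lambda^{-2}D.\]
These points make up a proportion at least $\theta/2$ of $T$. Lemma \ref{remez} now gives $D = |P'|_T \leq D/\Lambda$, which is impossible since $D > 0$.

Hence $m = n$, and \eqref{rich} holds with $V = T$. As $|P(a_T)| \leq \frac12$, we must have $c_T = 0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large-values}]
Put $\eps := 1/(20\kappa)$. Let $R = L^m$ be the least power of $L$ exceeding $(2/\delta)^{p_0}$. We choose $p_0 \leq (kL)^{O(1)}$ so that $R^{\eps} \geq 32/\delta^2$, $R^{1/2} \geq 2^{k+1}$, and Proposition \ref{eps-loss} applies to trees of height $m$ with the parameters $\eps$ and $\delta/2$. Since $a_T = 0$, the translates of $\mathfrak{B}$ are exactly the $T$-balls of radius $N$. If $n \leq m$, then $R^{k^2}$ of these cover $\mathcal{P}$ and we are done.

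Suppose that $n > m$. For each branch $U$ of height $m$, cover $\Spec_{\delta/2}(U)$ by $R^{\eps}$ unit $U$-balls, and use these to form classes. Apply Lemma \ref{glue} to $\Spec_{\delta}(T)$ with $\ell = R^{\eps}$. Then $4/\theta \leq R^{2\eps}$, so $|\mathcal{F}^*| \leq R$ and $\Lambda := (4/\theta)^{\kappa} \leq R^{1/10}$.

If $f$ and $f^*$ are linked, then $g := f - f^*$ has $\Vert g \Vert_U \leq 2$ for a proportion at least $\theta$ of the $U$. By \eqref{shift-torus}, all points $x$ of such a branch satisfy
\[ \Vert g^{[j]}(x)\Vert \leq 2^{k+1}/R \leq R^{-1/2} \leq \Lambda^{-4} \qquad \text{for } 1 \leq j \leq k.\]
Lemma \ref{rigidity} gives $g \in \mathfrak{B}$. Thus $\Spec_{\delta}(T) \subset \mathcal{F}^* + \mathfrak{B}$.
\end{proof}

\section{A coupling with uniform digits}\label{coupling-sec}

This section is devoted to Proposition \ref{coarse}. We move $t$ particles down the tree, one level at a time, so that their sum follows a random target whose digits are revealed as we go. Each particle on its own performs an unbiased walk towards a point of $E$, and this will show that the particles are rarely short of choices. Put $\lambda := \log(2/\eta)$.\vspace*{8pt}

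\emph{Coordinates.} Let $h_0$ be the least integer with $\eta2^{h_0} \geq 2k$. Put $K := 2^kL^{kh_0}$, and let $h$ be the least integer with $L^h \geq 2k^3K$. Then $h_0 \leq h \ll k^2\lambda$. If $n \leq h$ a single point satisfies the proposition, so assume that $m := n - h$ is positive.

The set $E$ has density at least $\eta/2$ in at least $k$ branches of height $n - h_0$. Inside $k$ different ones choose branches $U_1, \dots, U_k$ of height $m$, in each of which $E$ again has density at least $\eta/2$. The points $y_j := a_{U_j}/N \in [0,1]$ are $L^{-h_0}$-separated. Let $\ell_i$ be the polynomial of degree less than $k$ with $\ell_i(y_j) = 1_{i=j}$. Its coefficients have size at most $K$. Put
\[ \Phi(x) := \Big(\int_0^x \ell_i(y/N)\,dy\Big)_{i=1}^k.\]
Then $\Phi = M\Psi$ for a matrix $M$ with entries of size at most $K$. Writing $\mathbf{e}_j$ for the standard basis vectors, on the convex hull of $U_j$ we have
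\begin{equation}\label{near-axis} |\Phi'(x) - \mathbf{e}_j| \leq k^2KL^{-h} \leq 1/(2k).\end{equation}

For a branch $V \subset U_j$ meeting $E$, let $z(V)$ be the mean of $\Phi$ on $V \cap E$. Suppose that $V$ has height $r \geq 1$, with left half $V_0$ and right half $V_1$. Put $\pi(V) := |V_1 \cap E|/|V \cap E|$. Put $v(V) := z(V_1) - z(V_0)$ if $0 < \pi(V) < 1$, and $v(V) := 0$ otherwise. Then
\begin{equation}\label{increment} z(V_{\xi}) - z(V) = (\xi - \pi(V))v(V) \qquad \text{whenever $V_{\xi}$ meets $E$}.\end{equation}
If $0 < \pi(V) < 1$, then \eqref{near-axis} shows that
\begin{equation}\label{v-form} v(V) = d(\mathbf{e}_j + \mathbf{f}), \qquad L^{r-1} \leq d \leq L^r, \quad |\mathbf{f}| \leq 1/(2k).\end{equation}
In all cases $|v(V)| \leq 2L^r$.\vspace*{8pt}

\emph{Balanced branches.} Call $V$ \emph{balanced} if $\frac14 \leq \pi(V) \leq \frac34$. Let $b_{r,j}$ be the probability that the branch of height $r$ containing a uniform point of $E \cap U_j$ is not balanced, and put $b_r := \sum_j b_{r,j}$. Such a point has entropy at least $m\log 2 - \lambda$. The choice of half at an unbalanced branch has entropy at most $\log 2 - \frac18$. The chain rule for entropy therefore gives
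\[ \sum_{r=1}^m b_r \leq 8k\lambda.\]
Put $u := 6k^2$ and $q := 8uL^3$. Call $r \in \{1, \dots, m\}$ \emph{heavy} if $b_r > (16kq^2\lambda)^{-1}$, and \emph{light} otherwise. If $H$ is the number of heavy $r$, then
\begin{equation}\label{heavy-light} H \leq 128k^2q^2\lambda^2, \qquad \sum_{r \text{ light}}(qb_r)^2 \leq \tfrac12.\end{equation}

\emph{The process.} There are two teams of particles. Each team starts with $q$ particles at each $U_j$, so there are $t := 2kq$ particles in all. At stage $r$, for $r = m, m-1, \dots, 1$, every particle moves from its branch of height $r$ to a half which meets $E$. Let $\mathbf{V}_r$ be the list of branches occupied at height $r$, and let $Z_r$ be the sum of $z(V)$ over this list. Thus $Z_0 \in t\Phi(E)$.

We also construct targets, by $c_m := Z_m$ and $c_{r-1} := c_r + uL^rG_r$, where the random digit $G_r$ is chosen at stage $r$. The discrepancy $\Delta_r := c_r - Z_r$ will satisfy
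\begin{equation}\label{invariant} |\Delta_r| \leq uL^{r+2}, \qquad \E(\Delta_r \mid \mathbf{V}_r) = 0.\end{equation}
This holds for $r = m$. Assuming it for $r$, we carry out stage $r$ in three steps. Call the stage \emph{steered} if $r$ is light and some team has all its particles at balanced branches. In that case call the first such team \emph{active}.

\emph{Step 1: tilting.} At a steered stage, let $\mathbf{v}_j$ be the sum of $v(V)$ over the active particles in $U_j$. By \eqref{v-form}, $\mathbf{v}_j = d_j(\mathbf{e}_j + \mathbf{f}_j)$ with $d_j \geq qL^{r-1}$ and $|\mathbf{f}_j| \leq 1/(2k)$. The matrix with columns $\mathbf{e}_j + \mathbf{f}_j$ has an inverse of norm at most $2$. So the equation $\sum_j\tau_j\mathbf{v}_j = \Delta_r$ has a unique solution, which is linear in $\Delta_r$ and satisfies
\[ |\tau_j| \leq 2uL^{r+2}/(qL^{r-1}) = \tfrac14.\]
For an active particle at $V \subset U_j$ put $\pi' := \pi(V) + \tau_j \in [0,1]$. For the other particles, and for all particles at an unsteered stage, put $\pi' := \pi(V)$.

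\emph{Step 2: moving.} Apply Lemma \ref{rounding} to the two teams independently, with the vectors $v(V)$ and the means $\pi'$. This assigns each particle a random $\xi \in \{0,1\}$, and the particle moves to $V_{\xi}$. This half meets $E$, because $\xi = \pi(V)$ whenever $\pi(V) \in \{0,1\}$. The rounding error $\mathbf{a} := \sum(\xi - \pi')v(V)$ satisfies $|\mathbf{a}| \leq 4kL^r$, and has mean zero given the history before stage $r$. By \eqref{increment}, $Z_{r-1} - c_r$ equals $\mathbf{a}$ at a steered stage and $\mathbf{a} - \Delta_r$ at an unsteered one.

\emph{Step 3: choosing the digit.} Let $\mathcal{G} := \{-\frac{L-1}{2}, -\frac{L-3}{2}, \dots, \frac{L-1}{2}\}^k$. At a steered stage, choose $G_r = g \in \mathcal{G}$ with probability
\begin{equation}\label{digit-law} L^{-k}\Big(1 + \frac{12\,\mathbf{a} \cdot g}{(L^2 - 1)uL^r}\Big).\end{equation}
The fraction has size at most $4/(L+1) \leq 1$, so this is a probability distribution. Its mean is $\mathbf{a}/(uL^r)$, since the coordinates of a uniform point of $\mathcal{G}$ are independent with mean $0$ and variance $(L^2-1)/12$. At an unsteered stage, obtain $G_r \in \Z^k$ by rounding each coordinate of $(\mathbf{a} - \Delta_r)/(uL^r)$ at random to an adjacent integer, preserving the mean. In this case $|G_r| \leq L^2 + 1$, so $G_r$ has at most $(3L^2)^k$ possible values.

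In both cases $\Delta_{r-1} = uL^rG_r - (Z_{r-1} - c_r)$ has size at most $uL^{r+1}$, and has mean zero given everything before Step 3. Since $\mathbf{V}_{r-1}$ is determined before Step 3, this proves \eqref{invariant} for $r - 1$.

Let $\Omega$ be the event that every light stage is steered.

\begin{lemma}\label{success}
We have $\P(\Omega) \geq \frac12$.
\end{lemma}
\begin{proof}
Fix one particle from each team. Given the history before stage $r$, the probability that they make a specified pair of moves is a product of two factors, each of the form $\pi'$ or $1 - \pi'$. Each factor is an affine function of $\Delta_r$ whose coefficients are determined by $\mathbf{V}_r$. At most one factor is non-constant, because at most one team is active. By \eqref{invariant}, the probability of these moves given $\mathbf{V}_r$ is therefore the product of the untilted probabilities.

It follows by induction that the two particles follow independent paths, each distributed as the path to a uniform point of the relevant set $E \cap U_j$. If a light stage $r$ is not steered, then each team has a particle at an unbalanced branch. Summing over pairs of particles, this has probability at most $(qb_r)^2$. Now use \eqref{heavy-light}.
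\end{proof}

\begin{proof}[Proof of Proposition \ref{coarse}]
The expression \eqref{digit-law} is affine in $\mathbf{a}$, which has conditional mean zero. So at a steered stage $G_r$ is uniform on $\mathcal{G}$, given the history before that stage. Consequently the probability that $\Omega$ holds and the light digits take prescribed values is at most $L^{-k(m-H)}$.

We have $c_0 = c_m + u\sum_rL^rG_r$, and $c_m$ is deterministic. On $\Omega$, the value of $c_0$ and the heavy digits determine the light digits, by uniqueness of expansions in base $L$. There are at most $(3L^2)^{kH}$ choices for the heavy digits. By Lemma \ref{success}, $c_0$ takes at least
\[ \tfrac12L^{km}(3L^3)^{-kH}\]
different values on $\Omega$. These values lie in a single coset of $\Z^k$, and by \eqref{invariant} each is within $uL^2$ of $t\Phi(E)$.

Let $Y$ be a maximal $1$-separated subset of $t\Psi(E)$. Every point of $t\Phi(E)$ is within $kK$ of $MY$. Hence
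\[ (2kK + 2uL^2 + 1)^k|Y| \geq \tfrac12L^{-kh}(3L^3)^{-kH}N^k.\]
Each of $h$, $H$ and $\log K$ is at most $(kL)^{O(1)}\lambda^2$, and $t = 96k^3L^3$. The proposition follows.
\end{proof}

\appendix

\section{An inequality of Remez type}

Recall that $\kappa = 2k^2L$, and that $|P|_T$ was defined in Section \ref{gluing-sec}.

\begin{lemma}\label{remez}
Let $0 < \theta \leq 1$ and $0 \leq m \leq n$, with $L^{n-m} \geq (2/\theta)^{\kappa}$. Let $P$ be a real polynomial of degree at most $k$. Suppose that a proportion at least $\theta$ of the branches of $T$ of height $m$ contain a point at which $|P| \leq \beta$. Then $|P|_T \leq (2/\theta)^{\kappa}\beta$.
\end{lemma}
\begin{proof}
Let $h$ be the least integer with $\theta2^h > k$. Then $2^h \leq 2k/\theta \leq (2/\theta)^k$, so $L^h \leq (2/\theta)^{k\log_2L}$ and in particular $h \leq n - m$. The given points meet more than $k$ branches of height $n - h$, so there are $k+1$ of them which are $NL^{-h}$-separated. By Lagrange interpolation, the coefficients of $y \mapsto P(a_T + Ny)$ have size at most
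\[ (k+1)2^kL^{hk}\beta \leq (2/\theta)^{2k + k^2\log_2L}\beta \leq (2/\theta)^{\kappa}\beta. \qedhere\]
\end{proof}

\section{A rounding lemma}

This is a familiar consequence of the linear algebra method of Beck and Fiala \cite{beck-fiala}.

\begin{lemma}\label{rounding}
Let $v_1, \dots, v_l \in \R^k$ and $\pi \in [0,1]^l$. There is a random $\xi \in \{0,1\}^l$ with $\E\xi = \pi$ which always satisfies $|\sum_i(\xi_i - \pi_i)v_i| \leq k\max_i|v_i|$.
\end{lemma}
\begin{proof}
Consider the polytope of $x \in [0,1]^l$ with $\sum_ix_iv_i = \sum_i\pi_iv_i$. Each vertex has at most $k$ coordinates in $(0,1)$, since any $k+1$ of the $v_i$ are linearly dependent. Choose a random vertex with mean $\pi$, and then round those coordinates at random, preserving their means.
\end{proof}

\section{Examples}\label{app-examples}

We use the following observation repeatedly. A sequence of positive reals which starts at or below $C$, tends to infinity and has consecutive ratios at most $C$ meets $[r,Cr]$ for every $r \geq 1$.\vspace*{8pt}

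\emph{Restricted digits.} Let $\mathcal{S}$ be Green's set with digits $d_1, d_2$, and put $c := |d_1 - d_2|$. If one of the digits is $0$, then each $a \in \mathcal{S}$ has another element at each distance $cb^j$, so $\mathcal{S}$ is $b$-perfect. Otherwise, suppose that $a$ has $n \geq 1$ digits, the leading one being $d$. Changing a digit, deleting the leading digit, and prefixing copies of $d$ produce the distances
\[ c,\ cb,\ \dots,\ cb^{n-1},\ db^{n-1},\ db^n,\ db^n(1+b),\ db^n(1+b+b^2), \dots.\]
From $a = 0$ we have the distances $d_1, d_1(1+b), \dots$. So $\mathcal{S}$ is $(b+1)$-perfect. For the digits $0$ and $1$, the largest element below $b^n$ is $(b^n-1)/(b-1)$. Hence $b^{nk} - 1$ requires at least $(b-1)^k$ summands.\vspace*{8pt}

\emph{Slowly growing gaps.} This construction should be compared with \cite{des}. By Weyl's theorem, which holds uniformly over intervals, each set $B_j := \{x \geq 0 : \Vert \sqrt{2}x^k\Vert \leq 1/j\}$ has bounded gaps. Let $A$ agree with $B_j$ on $[N_j,N_{j+1})$, where $N_1 = 0$. If the $N_j$ increase fast enough, then $0, 1 \in A$ and the gaps of $A$ are eventually smaller than any prescribed function tending to infinity. The image of $\sqrt{2}A^k$ in $\R/\Z$ is countable and compact, and hence so is each of its iterated sumsets. Each such sumset misses an arc. Since $\sqrt{2}m$ visits every arc infinitely often, $A^k$ is not an asymptotic basis.\vspace*{8pt}

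\emph{Digit trees.} For integers $2 \leq c < L$, the set
\[ T_n(c,L) := \Big\{c\sum_{0 \leq i < n}\xi_iL^i : \xi_i \in \{0,1\}\Big\}\]
is an $L$-tree of height $n$ in $[0,L^n)$. For this tree $s\gamma(T)$ has at most $2^{sn}$ elements, and its first coordinate takes at most $(s+1)^n$ values. This gives the lower bounds for $s$ stated after Theorem \ref{moment-thm}.

A set of positive lower density satisfies the hypothesis of Corollary \ref{cor-dense}, as one sees by averaging over translates of $T_n(2,3)$. The elements of $\mathcal{S}$ with $2n+1$ digits split into translates of $T_n(|d_1 - d_2|b, b^2)$, obtained by varying the digits in odd positions. So the hypothesis also holds for any set containing a positive proportion of these elements for all large $n$.

\begin{proof}[Proof of Corollary \ref{cor-classes}]
In both parts the condition $\gcd A = 1$ is clearly necessary.

(1) Put $D_j := d_1 + \dots + d_j$. No element of $A$ lies in the interval $(D_j, d_{j+1})$, so $d_{j+1}^k - 1$ requires at least $(d_{j+1}^k - 1)/D_j^k$ summands. This proves necessity. Conversely, suppose that $D_1 \leq C$ and $D_{j+1} \leq CD_j$ for all $j$. Fix a representation of $a \in A$ as a subset sum. Deleting all of $d_1, \dots, d_j$ from it, or including all of them, gives two elements of $A$ which differ by $D_j$ and have $a$ between them. One of them is at distance between $D_j/2$ and $D_j$ from $a$. Hence $A$ is $2C$-perfect, and Theorem \ref{mainthm} applies.

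(2) Necessity follows by counting. Conversely, let $b$ be the base. By \cite[Lemmas 2.1--2.3]{bhs}, the growth condition implies that there are words $u, v, v', z$, with $v \neq v'$ of the same length, such that every word in $u\{v,v'\}^*z$ is the expansion of an element of $A$. Put $B := b^{|v|}$. The words with $m$ middle blocks give a translate of $\{c_0\sum_{0 \leq i < m}\xi_iB^i : \xi_i \in \{0,1\}\}$ lying in $[0, c_1B^m]$, where the positive integers $c_0$ and $c_1$ do not depend on $m$. Choose $h$ with $L := B^h > c_0B$ and take $m = hn + 1$. Then $A \cap [0, c_1BL^n]$ contains a translate of $T_n(c_0B, L)$, and Corollary \ref{cor-dense} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{algom-khalil} A.~Algom and O.~Khalil, \emph{$L^2$-flattening of self-similar measures on non-degenerate curves}, arXiv:2507.07321.

\bibitem{algom-orponen} A.~Algom and T.~Orponen, \emph{Uniformly perfect measures on strictly convex planar graphs are $L^2$-flattening}, arXiv:2509.09354.

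\bibitem{astels} S.~Astels, \emph{Cantor sets and numbers with restricted partial quotients}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{beck-fiala} J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981).

\bibitem{bhs} J.~Bell, K.~Hare and J.~Shallit, \emph{When is an automatic set an additive basis?}, Proc. Amer. Math. Soc. Ser. B \textbf{5} (2018); arXiv:1710.08353.

\bibitem{biggs} K.~D.~Biggs, \emph{Efficient congruencing in ellipsephic sets: the quadratic case}, arXiv:1912.04338.

\bibitem{biggs-brandes} K.~D.~Biggs and J.~Brandes, \emph{A minimalist approach to the circle method and Diophantine problems over thin sets}, arXiv:2304.07891.

\bibitem{chm} C.~Cabrelli, K.~Hare and U.~Molter, \emph{Sums of Cantor sets}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\bibitem{chow-dietmann} S.~Chow and R.~Dietmann, \emph{A linear bound in Waring's problem}, arXiv:2611.29821.

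\bibitem{des} J.-M.~Deshouillers, P.~Erd\H{o}s and A.~S\'ark\"ozy, \emph{On additive bases}, Acta Arith. \textbf{30} (1976).

\bibitem{drappeau-shao} S.~Drappeau and X.~Shao, \emph{Weyl sums, mean value estimates, and Waring's problem with friable numbers}, Acta Arith. \textbf{176} (2016).

\bibitem{feng-wu} D.-J.~Feng and Y.-F.~Wu, \emph{On arithmetic sums of fractal sets in $\R^d$}, arXiv:2006.12058.

\bibitem{green} B.~Green, \emph{Waring's problem with restricted digits}, Compos. Math. \textbf{161} (2025); arXiv:2309.09383.

\bibitem{hua} L.-K.~Hua, \emph{Additive theory of prime numbers}, American Mathematical Society, 1965.

\bibitem{montgomery} H.~L.~Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978).

\bibitem{nathanson} M.~B.~Nathanson, \emph{Elementary methods in number theory}, Graduate Texts in Mathematics \textbf{195}, Springer, 2000.

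\bibitem{rossi-shmerkin} E.~Rossi and P.~Shmerkin, \emph{On measures that improve $L^q$ dimension under convolution}, arXiv:1812.05660.

\bibitem{salmensuu} J.~Salmensuu, \emph{A density version of Waring's problem}, arXiv:2003.04918.

\bibitem{schnirelmann} L.~Schnirelmann, \emph{\"Uber additive Eigenschaften von Zahlen}, Math. Ann. \textbf{107} (1933).

\bibitem{tao-vu} T.~Tao and V.~H.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{vu} V.~H.~Vu, \emph{On a refinement of Waring's problem}, Duke Math. J. \textbf{105} (2000).

\end{thebibliography}

\end{document}
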